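\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}

\title[Stationary coexistence in cooperative networks]
{The Phase Diagram of Stationary Coexistence in\\
Cooperative Networks of Continuous-State Populations}
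\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider any number of nonlinear branching populations, with Brownian noise and stable jumps, that cooperate through Lotka--Volterra terms along a strongly connected directed network. There is no immigration, and all invasion rates vanish at the origin. Stationary coexistence sets in at a critical interaction strength $\lambda_c$. For every network, and for all noise exponents outside finitely many hypersurfaces, we decide whether $\lambda_c$ is zero, positive and finite, or infinite. The answer is read from the cycles of two explicit weighted graphs. With three or more populations, rare bursts can sustain a community in which no feedback loop is self-sustaining, and $0<\lambda_c<\infty$ on an open set of exponents. When all exponents are critical, we identify $\lambda_c$ as a nonlinear eigenvalue of the network and determine which negative stationary moments are finite. The interior invariant probability is unique and attracting whenever it exists.
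\end{abstract}

\maketitle

\section{Introduction and main results}

Continuous-state branching processes whose rates depend on the population size were studied by Li, Yang and Zhou~\cite{LYZ}. Pairs of such processes with Lotka--Volterra coupling are the subject of a series of recent papers. Extinction is treated by Ren et al.~\cite{RXYZ}, Xiong et al.~\cite{XYZ1,XYZ2} and Ji et al.~\cite{JXXY0}, behavior near infinity by Xiong et al.~\cite{XYZ3}, and ergodicity in the presence of immigration by Chen et al.~\cite{CLW}.

For larger communities, the standard approach to coexistence uses invasion rates; see Hening and Nguyen~\cite{HN} and Bena\"{\i}m~\cite{Ben}. It requires some population to grow or decay exponentially when all are rare. It therefore does not decide the fate of populations that have no intrinsic growth and rely entirely on one another.

Ji, Xiong, Xu and Yang~\cite{JXXY} took up this problem for two populations. They showed that, without immigration, conservative competitive and predator--prey pairs have no invariant probability in the open quadrant. For cooperative pairs they gave sufficient conditions in both directions, and an exact criterion when the interaction is bilinear and the two noise exponents agree. In this paper we treat bilinear cooperation among any number of populations, on any strongly connected network, with a separate noise exponent for each population.

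Let $d\ge2$. For $1\le i\le d$, let $B_i$ be a Brownian motion and $\widetilde N_i$ a compensated Poisson random measure with intensity $\dd s\,\mu_i(\dd z)\dd u$, all independent, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}
z^{-1-\alpha_i}\1_{\{z>0\}}\dd z,\qquad \alpha_i\in(1,2).
\]
Given a matrix $A=(a_{ij})$ and an interaction strength $\lambda>0$, call $I_i=\lambda\sum_ja_{ij}X_j$ the \emph{input} to population $i$. We study the system
\begin{equation}\label{model}
\begin{aligned}
X_i(t)={}&x_i+\int_0^tX_i(s)\bigl(I_i(s)-b_{i0}X_i(s)^{\rho_i}\bigr)\dd s
+\int_0^t\sqrt{2b_{i1}X_i(s)^{2+\beta_i}}\dd B_i(s)\\
&+\int_0^t\int_0^\infty\int_0^{b_{i2}X_i(s-)^{\alpha_i+\beta_i}}
z\,\widetilde N_i(\dd s,\dd z,\dd u),\qquad 1\le i\le d.
\end{aligned}
\end{equation}
The following assumption is in force throughout.

\begin{assumption}
The matrix $A$ is nonnegative and irreducible, with zero diagonal. For each $i$,
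\[
b_{i0}>0,\qquad b_{i1},b_{i2}\ge0,\qquad b_{i1}+b_{i2}>0,\qquad
\beta_i>0,\qquad \rho_i>1\vee\beta_i .
\]
\end{assumption}

Thus self-regulation dominates the interaction at large sizes and is dominated by the noise at small sizes. For $d=2$, \cite[Theorem~1.4]{JXXY} gives coexistence when $\beta_1\beta_2>1$, and \cite[Theorem~1.5]{JXXY} settles the case $\beta_1=\beta_2$. These results suggest that, apart from ties, a network should coexist exactly when $\prod\beta_i>1$ along one of its cycles, whatever the value of $\lambda$.

Both parts of this guess fail for $d\ge3$. Theorem~\ref{thm:phase}, our main result, gives the correct phase diagram. It has three phases, each containing an open set of exponents. Theorem~\ref{thm:critical} computes the threshold on every network at the point $\beta_1=\dots=\beta_d=1$, where noise and interaction have the same order.

Coexistence is proved by passing pathwise lower bounds through the network, with an induction over nested time scales. Its absence is proved with a bounded supersolution indexed by sequences of populations. At the critical point we use negative powers and a concave truncation, two ideas taken from \cite{JXXY}. The additional ingredient there is a Lyapunov function that controls the ratios between populations far apart in the network.

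\medskip\noindent\textbf{Notation.}
Put $E=[0,\infty)^d$ and $E^\circ=(0,\infty)^d$. Vectors are ordered coordinatewise, $\mathbf e=(1,\dots,1)$, and $\hat u=u\wedge1$. We write $j\to i$ if $a_{ij}>0$, and $\nu(f)=\int f\dd\nu$. The letters $c,C$ denote positive constants that may change from line to line. By Proposition~\ref{prop:wp}, \eqref{model} defines a conservative strong Markov process on $E^\circ$. Its semigroup is $(P_t)$, and $\Pi_T^x=T^{-1}\int_0^TP_t(x,\cdot)\dd t$. We say that \emph{coexistence} holds if $(P_t)$ has an invariant probability on $E^\circ$.

\subsection{The coexistence threshold}

\begin{theorem}\label{thm:threshold}
If coexistence holds, then the invariant probability $\pi$ on $E^\circ$ is unique and $P_t(x,\cdot)\Rightarrow\pi$ for every $x\in E^\circ$. Otherwise $\Pi_T^x\Rightarrow\delta_0$ on $E$ for every $x\in E^\circ$. There is $\lambda_c\in[0,\infty]$ such that coexistence holds for $\lambda>\lambda_c$ and fails for $\lambda<\lambda_c$.
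\end{theorem}

\subsection{Networks with general noise exponents}

We use two kinds of weighted arrows on $\{1,\dots,d\}$. If $j\to i$, there is an \emph{edge} from $j$ to $i$, of weight $1/\beta_j$. A \emph{shortcut} from $j$ to $i$ is an arrow of weight $1+1/\beta_j$. A \emph{walk} is a nonempty sequence of consecutive arrows, and its weight is the product of their weights. It is a \emph{path} if no vertex is repeated, and a \emph{cycle} if only its two endpoints coincide. A walk is \emph{light} if each of its nonempty initial segments, including the whole walk, has weight less than $1$.

\begin{definition}\label{def:graphs}
The graph $G_\infty$ consists of the edges and all $d^2$ shortcuts. The graph $G_0$ is obtained from the edges by repeating the following step until nothing changes: if the current graph has a light walk from $j$ to $l$, and $l\to i$, add the shortcut from $j$ to $i$. The exponents are \emph{nonresonant} if no path or cycle of $G_\infty$ has weight exactly $1$.
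\end{definition}

Resonant exponents lie on the finitely many hypersurfaces $\prod_{j\in J}\beta_j=\prod_{j\in J'}(1+\beta_j)$, where $J'\subset J\ne\varnothing$.

\begin{theorem}\label{thm:phase}
Suppose that the exponents are nonresonant. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda_c=0$ if and only if $G_0$ has a cycle of weight less than $1$;
\item $\lambda_c<\infty$ if and only if $G_\infty$ has a cycle of weight less than $1$.
\end{enumerate}
Without nonresonance, both conditions remain sufficient, and $\lambda_c=\infty$ whenever every cycle of $G_\infty$ has weight greater than $1$.
\end{theorem}

The weights have the following meaning. Noise changes $\log X_j$ at rate $Z_j=X_j^{\beta_j}$, which we call the \emph{activity} of $j$. A steady input keeps the activity at the order of that input. An edge therefore turns activity $z$ at $j$ into activity $z^{1/\beta_j}$ at $i$. On the other hand, $X_j$ is nearly a martingale, so it climbs to size one with probability about $X_j$. Such \emph{bursts} occur at rate $z^{1+1/\beta_j}$. A burst is felt by $i$ if it carries with it some $l$ with $l\to i$. For large $\lambda$ it can carry every population at small cost. For small $\lambda$ it carries only those reached by light walks.

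\begin{corollary}\label{cor:examples}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $j\to i$ implies $i\to j$. If $\beta_i\beta_j>1$ for some linked pair, then $\lambda_c=0$. If $\beta_i\beta_j<1$ for every linked pair, then $\lambda_c=\infty$.
\item Let the network be $1\to2\to3\to1$, with $\beta_1\beta_2\beta_3<1$ and $\beta_1>1+1/\beta_2$. If $\beta_2>1$, then $\lambda_c=0$. If $\beta_2<1$ and the exponents are nonresonant, then $0<\lambda_c<\infty$.
\end{enumerate}
\end{corollary}

The two cases of (ii) occur at $\beta=(2,2,\frac15)$ and $\beta=(4,\frac12,\frac15)$, respectively, and on neighborhoods of these points. In both, the only feedback loop has $\prod\beta_i<1$.

\subsection{Networks with critical noise exponents}

For $p>-\alpha_i$, set
\begin{equation}\label{Psi}
\Psi_i(p)=b_{i1}p(p+1)+b_{i2}\int_0^\infty\bigl[(1+v)^{-p}-1+pv\bigr]\mu_i(\dd v).
\end{equation}
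For $p>0$ the integral equals $\Gamma(p+\alpha_i)/(\Gamma(p)\Gamma(\alpha_i))$. The function $\Psi_i$ is strictly convex and vanishes at $-1$ and $0$.

\begin{theorem}\label{thm:critical}
Suppose that $\beta_i=1$ for all $i$. For each $s\ge1$ there is a unique number $\Lambda(s)>0$ for which the system
\begin{equation}\label{eigen}
\Psi_j(p_j)=\Lambda(s)\sum_ip_ia_{ij}\quad(1\le j\le d),\qquad \sum_jp_j=s,
\end{equation}
has a solution $p\in(0,\infty)^d$. Coexistence holds if and only if $\lambda>\Lambda(1)$. In that case, for every $i$ and $s>1$,
\[
\int x_i^{1-s}\,\pi(\dd x)<\infty\quad\Longleftrightarrow\quad\lambda>\Lambda(s).
\]
\end{theorem}

For $d=2$, the condition $\lambda>\Lambda(1)$ is the critical criterion of \cite[Theorem~1.5]{JXXY}. If all $\Psi_i$ equal $\Psi$ and every column of $A$ sums to $a$, then $\lambda_c=d\,\Psi(1/d)/a$. For Brownian noise with coefficient $b$, this is $b(1+1/d)/a$. The first $d$ equations in \eqref{eigen} say that $p$ is a zero of the Laplace exponent of a spectrally positive additive L\'evy field, in the sense of Chaumont and Marolleau~\cite{CM}.

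\begin{remark}
We do not compute $\lambda_c$ in the intermediate phase of Theorem~\ref{thm:phase}. For resonant exponents other than those of Theorem~\ref{thm:critical}, we obtain only the implications in the last sentence of Theorem~\ref{thm:phase}.
\end{remark}

Section~\ref{sec:prelim} collects basic tools and proves Theorem~\ref{thm:threshold}. Sections~\ref{sec:exist} and~\ref{sec:absence} prove the two halves of Theorem~\ref{thm:phase}, and Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}. Well-posedness and comparison are treated in the appendix.

\section{Preliminaries}\label{sec:prelim}

The generator of \eqref{model} is $\cL=\sum_i(I_ix_i\partial_i+\cA_i)$, where $I_i=\lambda(Ax)_i$ and $\cA_i$ acts on the $i$th variable by
\begin{align*}
\cA_ig(u)&=-b_{i0}u^{1+\rho_i}g'(u)+u^{\beta_i}\cN_ig(u),\\
\cN_ig(u)&=b_{i1}u^2g''(u)+b_{i2}\int_0^\infty[g(u+vu)-g(u)-vug'(u)]\,\mu_i(\dd v).
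\end{align*}
Here we substituted $z=vu$ in the jump integral. In particular $\cN_iu^{-p}=\Psi_i(p)u^{-p}$, and $\cN_ig\le0$ for concave $g$. All test functions below are $C^2$ on $E^\circ$ and grow at most linearly on each set $[\delta,\infty)^d$, so It\^o's formula applies to them.

Let $V_0(x)=\sum_i\log(1+x_i)$. Concavity and $\rho_i>1$ give
\begin{equation}\label{V0}
\cL V_0\le C-V_0,\qquad\text{hence}\qquad\sup_{t\ge0}\E_xV_0(X(t))\le V_0(x)+C.
\end{equation}

Suppose that $g$ is nonincreasing and $|wg'(w)|+|w^2g''(w)|\le\kappa$ for all $w\ge u$. Then the integrand in $\cN_ig(u)$ is at most $\kappa(v\wedge v^2)$, so
\begin{equation}\label{Nbound}
\cN_ig(u)\le C\kappa.
\end{equation}
Fix a smooth nondecreasing $\psi:(0,\infty)\to(0,2]$ that is the identity on $(0,1]$ and constant on $[2,\infty)$. By \eqref{Nbound}, for each $s>0$,
\begin{equation}\label{psibound}
\cA_i\psi^{-p}(u)\le C_s\,p\,\hat u^{\beta_i}\psi(u)^{-p},\qquad 0\le p\le s,\quad u>0.
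\end{equation}

\begin{lemma}\label{lem:dynkin}
Let $f,g,h\ge0$ and $\cL f\le g-h$. Then $\Pi_T^x(h)\le\Pi_T^x(g)+f(x)/T$. Moreover, $\pi(h)\le\pi(g)$ for every invariant probability $\pi$ on $E^\circ$.
\end{lemma}

\begin{proof}
Localization and Fatou's lemma give
\[
\E_xf(X(T))+T\,\Pi_T^x(h)\le f(x)+T\,\Pi_T^x(g).
\]
The bounded function $f_n=n(1-e^{-f/n})$ satisfies $\cL f_n\le g-e^{-f/n}h$ by concavity. Integrating the displayed inequality for $f_n$ against $\pi$ yields $\pi(e^{-f/n}h)\le\pi(g)$. Let $n\to\infty$.
\end{proof}

The next lemma is a multiparameter form of Lamperti's representation~\cite{Lam}.

\begin{lemma}\label{lem:lamperti}
Fix $R\ge1$ and put $\Theta_i(t)=\int_0^tZ_i\1_{\{X_i\le R\}}\dd u$. On an extension of the probability space there are independent L\'evy processes $\xi_i$, with $\E e^{-p\xi_i(u)}=e^{u\Psi_i(p)}$, such that
\begin{equation}\label{lamperti}
\log\frac{X_i(t)}{X_i(s)}=\int_s^t(I_i-b_{i0}X_i^{\rho_i})\dd u
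+\xi_i(\Theta_i(t))-\xi_i(\Theta_i(s))
\end{equation}
whenever $X_i\le R$ on $[s,t)$.
\end{lemma}

\begin{proof}
By It\^o's formula, the characteristics of $\log X_i-\int_0^\cdot(I_i-b_{i0}X_i^{\rho_i})\dd u$ are those of $\xi_i$ multiplied by $Z_i\dd t$. Let $\Xi_i$ be the integral of $\1_{\{X_i(u-)\le R\}}$ against this semimartingale. The $\Xi_i$ have orthogonal continuous martingale parts and no common jumps. Hence, for deterministic step functions $f_i$ of compact support,
\[
\exp\sum_i\Bigl\{\mathrm i\int_0^tf_i(\Theta_i)\dd\Xi_i
-\int_0^t\Psi_i(-\mathrm if_i(\Theta_i))\dd\Theta_i\Bigr\}
\]
is a bounded martingale. As in Knight's theorem, it follows that $\Xi_i=\xi_i\circ\Theta_i$ with independent $\xi_i$, each continued by an independent copy beyond $\Theta_i(\infty)$; see Kallenberg~\cite{Kal}.
\end{proof}

\begin{lemma}\label{lem:down}
For all $x\in E^\circ$ and $\delta\in(0,1)$, we have $\Pp_x(X(1)\le\delta\mathbf e)>0$.
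\end{lemma}

\begin{proof}
By comparison, assume $x=R\mathbf e$ with $R\ge1$. Use Lemma~\ref{lem:lamperti} at level $e^3R$. Let $\tau$ be the exit time from $(0,e^3R]^d$, and let $C$ bound the inputs on this set. Put $h=e^{-2}\delta$, and choose $\kappa$ with $\kappa h^{\beta_i}\ge C+\log(R/h)$ for all $i$.

A real L\'evy process of unbounded variation stays in any given neighborhood of $0$, up to any given time, with positive probability \cite{Sim}; see also \cite{AD}. So, with positive probability, $|\xi_i(u)+\kappa u|\le1$ for all $i$ and $u\le(e^3R)^{\beta_i}$. On this event,
\[
\log\frac{X_i(t)}{X_i(s)}\le2+\int_s^t(C-\kappa Z_i)\dd u,\qquad s\le t\le1\wedge\tau.
\]
Let $s$ approach the last time before $t$ at which $X_i\le h$, or take $s=0$ if there is none. This gives $X_i(t)\le e^2\max\{h,R(h/R)^t\}$. Therefore $\tau>1$ and $X(1)\le\delta\mathbf e$.
\end{proof}

\begin{lemma}\label{lem:KB}
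If $\limsup_{T\to\infty}\Pi_T^x([\delta,\infty)^d)>0$ for some $x\in E^\circ$ and $\delta>0$, then coexistence holds.
\end{lemma}

\begin{proof}
By \eqref{V0}, some sequence $\Pi_{T_n}^x$ with $T_n\to\infty$ has a nonzero vague limit $\nu$ on $E^\circ$. For $0\le f\in C_c(E^\circ)$, the function $P_tf$ is continuous, so $\nu(P_tf)\le\liminf_n\Pi_{T_n}^x(P_tf)=\nu(f)$. Thus $\nu P_t\le\nu$. These measures have the same finite mass and hence are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\pi$ be invariant on $E^\circ$, and let $x\in E^\circ$. Lemma~\ref{lem:down} gives $\pi\{y\le x\}>0$. By comparison,
\[
\Pp_x\bigl(\min_iX_i(t)<\delta\bigr)\,\pi\{y\le x\}\le\pi\{\min_iy_i<\delta\}.
\]
Together with \eqref{V0}, this shows that $\{P_t(x,\cdot):t\ge0\}$ is tight on $E^\circ$.

We now use the order-mixing argument of Kamihigashi and Stachurski~\cite{KS}. Take independent solutions $X,X'$ from $x,x'$, and let $\tau$ be the first integer $n$ with $X(n)\le X'(n)$. By tightness, with probability arbitrarily close to one, the pair visits some fixed compact set at infinitely many integer times. By Lemma~\ref{lem:down} and comparison, the probability of being ordered one time unit after such a visit is bounded below. Hence $\tau<\infty$ almost surely.

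For nondecreasing Borel $f$ with $0\le f\le1$, the Markov property at $\tau$ gives $P_tf(x)\le P_tf(x')+\Pp(\tau>t)$. Exchanging $x$ and $x'$ shows that $P_tf(x)-P_tf(x')\to0$. Integration in $x'$ gives $P_tf(x)\to\pi(f)$. This proves convergence and uniqueness. By comparison and Lemma~\ref{lem:KB}, coexistence then holds for all larger $\lambda$, so $\lambda_c$ exists.

Suppose that coexistence fails. The family $(\Pi_T^x)$ is tight on $E$ by \eqref{V0}, and every limit point $\nu$ has $\nu(E^\circ)=0$ by Lemma~\ref{lem:KB}. For $j\to i$ and $0<\eta\le1/2$, let $f(x)=\log(2/\psi(x_i/\eta))$. By \eqref{Nbound},
\[
\cL f\le C\eta^{\beta_i}-\lambda a_{ij}x_j\1_{\{x_i<\eta\}}.
\]
Lemma~\ref{lem:dynkin} yields $\nu\{x_j>\delta,\ x_i<\eta\}\le C\eta^{\beta_i}/\delta$. Thus $\nu\{x_j>0,\ x_i=0\}=0$. Irreducibility now forces $\nu=\delta_0$.
\end{proof}

\section{Coexistence for general noise exponents}\label{sec:exist}

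In this section we use Lemma~\ref{lem:lamperti} with $R=1$, so that $\Theta_i(t)\le t$. Put $m(x)=\min_ix_i^{\beta_i}$. An event depending on a large parameter $T$ holds \emph{with overwhelming probability} if its complement has probability $O(T^{-N})$ for every $N$, uniformly over the initial states under discussion. Since there are no negative jumps, a coordinate that has fallen below a level was equal to that level at a last time. We call this time its \emph{last passage}.

\subsection{Decay and bursts of one population}

\begin{lemma}\label{lem:decay}
For $\varepsilon,N>0$ there is $C$, independent of $x$ and $\lambda$, with the following property. For $T\ge2$, with probability at least $1-CT^{-N}$,
\begin{equation}\label{increment}
\log\frac{X_i(t)}{X_i(s)}\ge\int_s^t(I_i-CZ_i)\dd u-\varepsilon\log T
\end{equation}
for all $i$ and all $s\le t\le T$ such that $X_i\le1$ on $[s,t)$. Consequently, for every $\varepsilon>0$, with overwhelming probability,
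\begin{equation}\label{floor}
Z_i(t)\ge T^{-\varepsilon}\bigl(Z_i(0)\wedge T^{-1}\bigr),\qquad 0\le t\le T,\quad 1\le i\le d.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(N+1)/\varepsilon$, $\zeta(u)=\xi_i(u)+u\Psi_i(p)/p$, and $H(u)=\sup_{v\le u}\zeta(v)-\zeta(u)$. By time reversal, $H(u)$ has the law of $-\inf_{v\le u}\zeta(v)$. Since $e^{-p\zeta}$ is a martingale, $\Pp(H(u)\ge L)\le e^{-pL}$.

Choose $L_0$ with $\Pp(\sup_{u\le1}\zeta(u)\le L_0)\ge1/2$. Once $H$ exceeds $L$, it is at least $L-L_0$ at the next integer time with conditional probability at least $1/2$. Hence
\[
\Pp\bigl(\sup_{u\le T}H(u)>L\bigr)\le2(T+2)e^{-p(L-L_0)}.
\]
Take $L=\varepsilon\log T$. Then \eqref{increment} follows from \eqref{lamperti}, because $X_i^{\rho_i}\le Z_i$ when $X_i\le1$. For \eqref{floor}, apply \eqref{increment}, with a smaller $\varepsilon$, from the last passage of $Z_i$ at $Z_i(0)\wedge T^{-1}$. After that passage $\int Z_i\dd u\le1$.
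\end{proof}

\begin{lemma}\label{lem:burst}
Let $\varepsilon>0$. For all large $S$ and all $x$ with $x_j^{\beta_j}\ge1/S$,
\[
\Pp_x\bigl(X_j(t)\ge1\text{ for some }t\le S^{1+\varepsilon}\bigr)\ge S^{-1/\beta_j-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Take $\eta>0$ with $q=1+\eta<\alpha_j$. Then $\kappa=\Psi_j(-q)/q$ is positive, and $e^{q\zeta}$ is a martingale for $\zeta(u)=\xi_j(u)-\kappa u$. Under the corresponding Esscher change of measure, $\zeta$ is a L\'evy process with mean $\nu\in(0,\infty)$. Let $L=\beta_j^{-1}\log S$ and $u_0=(1+\eta)L/\nu$. By the law of large numbers, the event
\[
\Bigl\{\inf_{u\le u_0}\zeta(u)\ge-\eta L,\quad L\le\zeta(u_0)\le(1+2\eta)L\Bigr\}
\]
has probability tending to one under the new measure. Its original probability is therefore at least $\frac12e^{-q(1+2\eta)L}$ for large $S$.

Choose $\delta\in(0,1)$ with $b_{j0}\delta^{\rho_j-\beta_j}\le\kappa$. Until $X_j$ enters $[\delta,\infty)$, \eqref{lamperti} gives $\log X_j\ge-L+\zeta(\Theta_j)$. On the above event, the clock $\Theta_j$ cannot reach $u_0$ before this entrance, and it runs at speed at least $S^{-1-\eta}$. So the entrance occurs by time $u_0S^{1+\eta}$.

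For large $L_0$, with positive probability the process $\xi_j(u)-b_{j0}u$ stays above $-L_0$ on $[0,1]$ and ends above $\log(1/\delta)$. The same reasoning shows that, from $x_j\ge\delta$, the coordinate $X_j$ enters $[1,\infty)$ within a bounded time with probability bounded below. Combine the two stages by the strong Markov property, and take $\eta$ small.
\end{proof}

\subsection{Transmission along a walk}

\begin{definition}
Let $K\ge1$ and $\gamma>0$. The shortcut from $j$ to $i$ is \emph{$(K,\gamma)$-effective} if, for all large $T$,
\[
\Pp_x\Bigl(\int_0^{T^\gamma}I_i\dd t\ge T^{-\gamma}\Bigr)\ge T^{-\gamma}
\qquad\text{whenever }x_j\ge1\text{ and }m(x)\ge T^{-K}.
\]
\end{definition}

This property is preserved when $\gamma$ increases.

\begin{lemma}\label{lem:step}
Consider an arrow from $j$ to $i$ of weight $w$. Let $K\ge1$, $y>0$, $yw<y'<1$ and $\gamma=(y'-yw)/7$. If the arrow is a shortcut, suppose that it is $(K+2,\gamma)$-effective. Then, uniformly in $t_0\in[0,T]$ and in $x$ with $m(x)\ge T^{-K}$, the following implication holds with overwhelming probability:
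\[
Z_j\ge T^{-y}\text{ on }[t_0,T]\quad\Longrightarrow\quad Z_i\ge T^{-y'}\text{ on }[t_0+T^{y'},T].
\]
\end{lemma}

\begin{proof}
Put $v=yw+6\gamma=y'-\gamma$. We first show that, with overwhelming probability, the hypothesis implies
\begin{equation}\label{supply}
\int_JI_i\dd t\ge1\quad\text{for every interval }J\subset[t_0,T]\text{ of length }T^v.
\end{equation}
For an edge this is immediate from $I_i\ge\lambda a_{ij}T^{-yw}$.

For a shortcut, $yw=y+y/\beta_j$. Starting at $t_0$, cut time into windows of length $2T^{y+\gamma}$. Call a window \emph{eligible} if $Z_j\ge T^{-y}$ and $m(X)\ge T^{-K-1}$ at its start. Call it \emph{good} if it is not eligible, or if the integral of $I_i$ over it is at least $T^{-\gamma}$.

In the first half of an eligible window, $X_j$ enters $[1,\infty)$ with probability at least $T^{-y/\beta_j-\gamma}$, by Lemma~\ref{lem:burst} with $S=T^y$. By \eqref{floor}, $m(X)\ge T^{-K-2}$ throughout that half with overwhelming probability. Apply effectiveness at the entrance time. We find that, given the past, each window is good with probability at least $\frac12T^{-y/\beta_j-2\gamma}$.

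The number of good windows among $n=\lceil T^{y/\beta_j+4\gamma}\rceil$ consecutive ones thus dominates a binomial variable with mean at least $\frac12T^{2\gamma}$. By the Chernoff bound and a union bound, with overwhelming probability every such block in $[t_0,T]$ contains at least $T^\gamma$ good windows. Under the hypothesis and \eqref{floor}, all these windows are eligible. Each interval $J$ contains a block, since $2(n+1)T^{y+\gamma}\le T^v$ for large $T$. This proves \eqref{supply}.

Now let $h=T^{-v-\gamma/2}$, and use \eqref{increment} with $\varepsilon=\gamma/(4\beta_i)$ and any $N$. If $[s,t]\subset[t_0,T]$ and $Z_i\le h$ on $[s,t)$, then \eqref{supply} gives, for large $T$,
\[
\log\frac{X_i(t)}{X_i(s)}\ge\tfrac12(t-s)T^{-v}-1-\varepsilon\log T.
\]
We may assume $t_0+T^{y'}\le T$. Since $Z_i(t_0)\ge T^{-K-1}$, the process $Z_i$ enters $[h,\infty)$ within time $O(T^v\log T)$ after $t_0$, and hence before $t_0+T^{y'}$. Afterwards, the same inequality from the last passage at $h$ gives $Z_i\ge e^{-\beta_i}T^{-\gamma/4}h\ge T^{-y'}$.
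\end{proof}

\begin{corollary}\label{cor:walk}
Consider a light walk from $j$ to $l$ of weight $w$, and let $w<y<1$. There is $\gamma>0$, depending only on $y$ and the weights along the walk, with the following property. Let $K\ge1$, and suppose that the shortcuts of the walk are $(K+2,\gamma)$-effective. If $m(x)\ge T^{-K}$ and $x_j^{\beta_j}\ge1/T$, then $Z_l\ge T^{-y}$ on $[T/2,T]$ with overwhelming probability.
\end{corollary}

\begin{proof}
Let $W_0=1,W_1,\dots,W_n=w$ be the weights of the initial segments. Put $y_r=\theta^{r+1}W_r$, with $\theta>1$ so close to $1$ that $y_1,\dots,y_n<1$ and $y_n\le y$. By \eqref{floor}, $Z_j\ge T^{-y_0}$ on $[0,T]$ with overwhelming probability. Apply Lemma~\ref{lem:step} to the successive arrows, with exponents $y_{r-1},y_r$. The total delay $\sum_{r=1}^nT^{y_r}$ is at most $T/2$ for large $T$.
\end{proof}

\subsection{Effective shortcuts}

\begin{lemma}\label{lem:weak}
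For every $\lambda>0$, each shortcut of $G_0$ is $(K,\gamma)$-effective for all $K$ and $\gamma$.
\end{lemma}

\begin{proof}
We use induction on the order in which shortcuts are added. Suppose that the shortcut from $j$ to $i$ is created by a light walk from $j$ to $l$ and the edge $l\to i$. The shortcuts of that walk were added earlier, so they are effective for all parameters.

Choose $0<\eta<\min\{1,\gamma,\gamma\beta_l\}$, and apply Corollary~\ref{cor:walk} with $S=T^\eta$ in place of $T$ and $K/\eta$ in place of $K$. If $x_j\ge1$ and $m(x)\ge T^{-K}$, then $Z_l\ge1/S$ on $[S/2,S]$ with probability at least $1/2$, for large $T$. On this event,
\[
\int_0^{T^\gamma}I_i\dd t\ge\tfrac12\lambda a_{il}S^{1-1/\beta_l}\ge T^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strong}
Given $K$ and $\gamma$, every shortcut is $(K,\gamma)$-effective if $\lambda$ is large enough.
\end{lemma}

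\begin{proof}
Assume $\gamma<1$, and put $\zeta_l(u)=\xi_l(u)-b_{l0}u$. There are $L>0$ and $c_0\in(0,1)$, independent of $\lambda$, such that
\[
\Pp\bigl(\zeta_l(1)\ge0,\ \sup_{u\le1}|\zeta_l(u)|\le L\bigr)\ge c_0\quad\text{for all }l.
\]
By independence of increments, with probability at least $c_0^{t+1}$ all increments of $\zeta_l$ within $[0,t]$ are at least $-2L$. Using \eqref{lamperti} from the last passage at $1$, we obtain
\begin{equation}\label{hold}
\Pp_x\bigl(X_l\ge e^{-2L}\text{ on }[0,t]\bigr)\ge c_0^{t+1}\qquad\text{if }x_l\ge1.
\end{equation}

Take $t=\theta\log T$, where $\theta\log(1/c_0)=\gamma/(2d)$. Let $l\to k$, $x_l\ge1$, and $m(x)\ge T^{-K'}$ with $1\le K'\le K+d$. Suppose that the event in \eqref{hold} occurs and that \eqref{increment} holds with $\varepsilon=N=1$. If $X_k<1$ on $[0,t]$, then
\[
\log X_k(t)\ge\bigl[\theta(\lambda a_{kl}e^{-2L}-C)-K'/\beta_k-1\bigr]\log T.
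\]
As $C$ does not depend on $\lambda$, this is impossible for large $\lambda$. In view of \eqref{floor}, with probability at least $\frac12c_0T^{-\gamma/(2d)}$ the coordinate $X_k$ enters $[1,\infty)$ by time $t$, and $m(X)\ge T^{-K'-1}$ at the entrance.

Repeat this at most $d-1$ times, along edges leading from $j$ to some $l$ with $l\to i$. Then apply \eqref{hold} for one time unit. With probability at least $cT^{-\gamma/2}$, the integral of $I_i$ reaches $\lambda a_{il}e^{-2L}$ within time $O(\log T)$.
\end{proof}

\begin{proposition}\label{prop:exist}
If $G_0$ has a cycle of weight less than $1$, then $\lambda_c=0$. If $G_\infty$ has such a cycle, then $\lambda_c<\infty$.
\end{proposition}

\begin{proof}
Restart the cycle at the last position where the weight of the initial segment, the empty one included, is maximal. The resulting cycle is light. Going around it many times and then following edges, we obtain for each $i$ a light walk that ends at $i$ and has weight less than $1/2$.

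Apply Corollary~\ref{cor:walk} to these $d$ walks, with $K=1$ and $y=1/2$. The required effectiveness holds for all $\lambda$ in the first case, by Lemma~\ref{lem:weak}. It holds for large $\lambda$ in the second, by Lemma~\ref{lem:strong}. Hence there is $T_0\ge4$ such that
\begin{equation}\label{recover}
\Pp_x\bigl(m(X)\ge T^{-1/2}\text{ on }[T/2,T]\bigr)\ge1-T^{-1}
\qquad\text{if }T\ge T_0,\ m(x)\ge T^{-1}.
\end{equation}
For large $t$, let $T_1=t$ and $T_{r+1}=T_r^{1/2}$, and let $n$ be the last index with $T_n\ge T_0$. Split $[0,t]$ into consecutive intervals of lengths
\[
t-\sum_{r=2}^nT_r\in[T_1/2,T_1],\qquad T_2,\ \dots,\ T_n.
\]
Using \eqref{recover} with $T=T_r$ on the $r$th interval gives
\[
\Pp_{\mathbf e}\bigl(m(X(t))\ge T_0^{-1}\bigr)\ge1-\sum_{r=1}^nT_r^{-1}\ge\tfrac12.
\]
Coexistence follows from Lemma~\ref{lem:KB}.
\end{proof}

\section{Absence of coexistence}\label{sec:absence}

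\subsection{Arbitrary interaction strength}

Here a sum of small positive powers suffices. Test functions of this kind are used for two populations in \cite{XYZ2}.

\begin{proposition}\label{prop:never}
If every cycle of $G_\infty$ has weight greater than $1$, then $\lambda_c=\infty$.
\end{proposition}

\begin{proof}
For $\theta\ge1$, let $g_i$ be the supremum of $\theta\prod_{r<n}(\theta\beta_{j_r})$ over all sequences $j_0\to\dots\to j_n=i$ with $n\ge0$. For $\theta$ near $1$, every cycle of edges has $\prod(\theta\beta_j)<1$, so only sequences of distinct vertices matter. Closing such a sequence by the shortcut from $i$ to $j_0$ shows that $\prod_{r<n}\beta_{j_r}<1+1/\beta_i$. We can therefore fix $\theta>1$ such that
\[
1<g_i<1+1/\beta_i\quad\text{for all }i,\qquad \beta_jg_j<g_i\quad\text{if }j\to i.
\]
Put $q_i=\beta_i(g_i-1)\in(0,1)$, $V(x)=\sum_ix_i^{q_i}$ and $z_i=x_i^{\beta_ig_i}$. Since $\Psi_i(-q_i)<0$,
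\[
\cL V\le-c\sum_iz_i+C\lambda\sum_{j\to i}z_i^{1-1/g_i}z_j^{1/(\beta_jg_j)}.
\]
Each term of the second sum has total degree greater than $1$. Hence $\cL V<0$ on $\{V\le r\}$ for some $r>0$.

Let $\chi\ge0$ be smooth and concave, with $\chi'>0$ on $[0,r)$ and $\chi'=0$ on $[r,\infty)$. Then $\cL\chi(V)\le\chi'(V)\cL V\le0$. By Lemma~\ref{lem:dynkin}, an invariant probability on $E^\circ$ would give no mass to $\{V<r\}$. This contradicts Lemma~\ref{lem:down}.
\end{proof}

\subsection{Weak interaction}

Throughout this subsection, the exponents are nonresonant and $G_0$ has no cycle of weight less than $1$. We first encode $G_0$ in a matrix.

\begin{lemma}\label{lem:D}
There are numbers $D(j,i)\in(0,\infty]\setminus\{1\}$ and a vertex $k$ such that
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $D(j,i)\le1/\beta_j$ if $j\to i$;
\item $D(j,i)\le D(j,l)D(l,i)$ if $D(j,l)<1$;
\item $D(j,i)<1+1/\beta_j$ if $D(j,i)<\infty$;
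\item $D(j,k)>1$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decrease the weight of every shortcut slightly. By nonresonance, we can do this so that the weight of each path and cycle stays strictly on the same side of $1$. In this proof, weights are the new ones, while ``light'' keeps its original meaning. Every closed walk of $G_0$ has weight greater than $1$.

Call a walk in $G_0$ \emph{admissible} if all its proper nonempty initial segments have weight less than $1$. Let $D(j,i)$ be the infimum of the weights of admissible walks from $j$ to $i$. Erasing a proper closed subwalk preserves admissibility and lowers the weight. Hence a finite infimum is attained by a path or a cycle, and $D(j,i)\ne1$. If $D(j,l)<1$, the minimizing path is light.

A single arrow is admissible, which gives (D1). Concatenation gives (D2). For (D3), it suffices to show that $G_0$ has an arrow from $j$ to $i$. Take an admissible walk from $j$ to $i$ with at least two arrows, the last starting at $l$. Then $D(j,l)<1$, so there is a light walk from $j$ to $l$. If the last arrow is an edge, Definition~\ref{def:graphs} provides the shortcut from $j$ to $i$. If it is a shortcut, there is a light walk from $l$ to some $l'$ with $l'\to i$. A concatenation of light walks is light, so the shortcut from $j$ to $i$ is again present.

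Finally, the relation $D(j,l)<1$ is transitive by (D2), and irreflexive because $D(j,j)>1$. Any minimal vertex $k$ satisfies (D4).
\end{proof}

\begin{proposition}\label{prop:weak}
Under the assumptions of this subsection, $\lambda_c>0$.
\end{proposition}

\begin{proof}
For $g>0$, let
\[
e_i(g)=\hat x_i^{\,\beta_ig}(x_i\vee1).
\]
This function of $x$ is nonincreasing in $g$, and $e_i(1/\beta_i)=x_i$. For $q\in(0,1)$, let
\[
\phi_{i,q}(u)=\int_0^ut^{q-1}(1+t)^{1-q-\rho_i}\dd t.
\]
The function $\phi=\phi_{i,q}$ is increasing and concave. It satisfies $u\phi'(u)\le\phi(u)$ and $c\hat u^q\le\phi(u)\le C\hat u^q$. For $u\le1$ we have $\phi''\le-cu^{q-2}$ on $[u,2u]$, so $\cN_i\phi(u)\le-cu^q$. For $u\ge1$ we have $\cN_i\phi(u)\le0$ and $u^{1+\rho_i}\phi'(u)\ge cu$. Therefore
\begin{equation}\label{phi}
\cA_i\phi_{i,q}(x_i)\le-c\,\phi_{i,q}(x_i)\,e_i(1).
\end{equation}

A \emph{stack} is a sequence $\sigma=(i_0,\dots,i_n)$ of distinct vertices, $n\ge0$, such that $i_0=k$ and $1<D(i_r,i_{r-1})<\infty$ for $r\ge1$. Its \emph{top} is $i_n$. Put $q_0=1/2$ and $q_r=\beta_{i_r}(D(i_r,i_{r-1})-1)$. These numbers lie in $(0,1)$ by (D3). Define
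\[
F_\sigma(x)=\prod_{r=0}^n\phi_{i_r,q_r}(x_{i_r}),\qquad
V=\sum_\sigma F_\sigma,\qquad
W=\sum_\sigma F_\sigma\sum_{i\in\sigma}e_i(1).
\]
The sums are finite. By \eqref{phi}, with constants independent of $\lambda$,
\begin{equation}\label{LV}
\cL V\le-cW+C\lambda\sum_\sigma\sum_{i\in\sigma}\sum_{j:\,j\to i}F_\sigma x_j.
\end{equation}

We claim that, for every stack $\sigma$ with top $i$ and every $j$ with $D(j,i)<\infty$,
\begin{equation}\label{claim}
F_\sigma\,e_j(D(j,i))\le CW.
\end{equation}
We use induction on the length of $\sigma$. Suppose first that $D(j,i)>1$. By (D4), this includes the case $\sigma=(k)$. If $j\in\sigma$, use $e_j(D(j,i))\le e_j(1)$. If $j\notin\sigma$, then $(\sigma,j)$ is a stack, and the left side of \eqref{claim} is at most $CF_{(\sigma,j)}e_j(1)$.

Suppose next that $D(j,i)<1$. Then $\sigma=(\sigma',i)$ for a stack $\sigma'$ with top $i'$. Put $g=D(i,i')>1$, $a=\hat x_i^{\,\beta_i}$ and $b=\hat x_j^{\,\beta_jD(j,i)}$. The function $F_\sigma$ is comparable to $F_{\sigma'}a^{g-1}$. If $x_j\le1$, we use $a^{g-1}b\le a^g+b^g$. If $x_j>1$, then $b=1$ and $a^{g-1}b\le b^g$. In both cases,
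\[
F_\sigma\,e_j(D(j,i))\le CF_\sigma\,e_i(1)+CF_{\sigma'}\,e_j\bigl(gD(j,i)\bigr).
\]
By (D2), $D(j,i')\le gD(j,i)<\infty$. So the last term is at most $CF_{\sigma'}e_j(D(j,i'))$, and the induction hypothesis proves \eqref{claim}.

Consider now a term $F_\sigma x_j$ in \eqref{LV}, with $j\to i\in\sigma$. Let $\sigma'$ be the initial part of $\sigma$ with top $i$. The factors $\phi$ are bounded, so (D1) and \eqref{claim} give
\[
F_\sigma x_j\le CF_{\sigma'}\,e_j(D(j,i))\le CW.
\]
Thus $\cL V\le-(c-C\lambda)W$ on $E^\circ$. Since $W>0$, Lemma~\ref{lem:dynkin} excludes coexistence for $\lambda<c/C$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:phase} and Corollary~\ref{cor:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Sufficiency in (i) and (ii) is Proposition~\ref{prop:exist}. Necessity in (i) is Proposition~\ref{prop:weak}. Necessity in (ii) follows from Proposition~\ref{prop:never}, since no cycle has weight $1$. Propositions~\ref{prop:exist} and~\ref{prop:never} do not use nonresonance.
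\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) A linked pair with $\beta_i\beta_j>1$ is a cycle of weight less than $1$. Suppose that $\beta_i\beta_j<1$ for all linked pairs. Multiplying these inequalities around a cycle of edges shows that its weight exceeds $1$. Any other cycle of $G_\infty$ splits into pieces, each made of edges $j_0\to\dots\to j_n$, $n\ge0$, followed by a shortcut. Pairing consecutive vertices gives $\prod_{r<n}\beta_{j_r}\le1$ for even $n$, and $\prod_{r<n}\beta_{j_r}<1/\beta_{j_n}$ for odd $n$. So each piece has weight greater than $1$.

(ii) The edge $1\to2$ and the shortcut from $2$ to $1$ form a cycle of weight $(1+1/\beta_2)/\beta_1<1$. Hence $\lambda_c<\infty$. If $\beta_2>1$, the edge $2\to3$ is light, so this shortcut belongs to $G_0$. If $\beta_2<1$, then also $\beta_3<1$, because $\beta_1\beta_2>1$. The edge $1\to2$ is then the only arrow of weight less than $1$, and no shortcut of $G_0$ starts at $2$ or $3$. The only cycle of $G_0$ containing that edge is $1\to2\to3\to1$, and its weight exceeds $1$.
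\end{proof}

\section{Networks with critical noise exponents}\label{sec:critical}

Throughout this section, $\beta_i=1$ for all $i$, and $\lambda$ is fixed. For $p\in(0,\infty)^d$, write $|p|=\sum_jp_j$, $p_*=\min_jp_j$ and $x^{-p}=\prod_jx_j^{-p_j}$. Then
\begin{equation}\label{monomial}
\cL x^{-p}=x^{-p}\sum_j\Bigl[\bigl(\Psi_j(p_j)-\lambda(A^\top p)_j\bigr)x_j+b_{j0}p_jx_j^{\rho_j}\Bigr].
\end{equation}
Put
\[
F^p(x)=\prod_j\psi(x_j)^{-p_j},\qquad M=\max_j\hat x_j,\qquad r=M/\min_j\hat x_j.
\]
The function $F^p$ is comparable to $M^{-|p|}\prod_j(M/\hat x_j)^{p_j}$. In particular,
\begin{equation}\label{Fp}
x^{-p}+F^p\le CM^{-|p|}r^{|p|-p_*}.
\end{equation}
The next lemma controls the ratio $r$, for every value of $\lambda$.

\begin{lemma}\label{lem:U}
For $s\ge1$ and $0<\eta<1/2$, there is a test function $U$ such that
\[
U\ge cM^{-s}r^{s-\eta},\qquad \cL U\le CM^{1-s}-cMU.
\]
\end{lemma}

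\begin{proof}
By \eqref{psibound}, for $|p|=s$,
\[
\frac{\cL F^p}{F^p}\le C_s\sum_jp_j\hat x_j-\lambda\sum_{l,j}p_la_{lj}x_j\1_{\{x_l\le1\}}.
\]
Fix $i$. For $j\ne i$, let $n(j)$ be the length of a shortest path of edges from $j$ to $i$, and let $l(j)$ be the vertex after $j$ on it. Take $p_j=\varepsilon^{n(j)}$ for $j\ne i$, and $p_i=s-\sum_{j\ne i}p_j$. For small $\varepsilon$ we have $p_i\ge s-\eta$ and $p_j\le2\varepsilon p_{l(j)}$.

In the double sum, keep only the terms with $j\ne i$ and $l=l(j)$, and use $x_j\1_{\{x_l\le1\}}\ge\hat x_j-\hat x_l$. With constants independent of $\varepsilon$, this gives
\[
\frac{\cL F^p}{F^p}\le C\sum_jp_j\hat x_j-c\sum_{j\ne i}p_{l(j)}\hat x_j.
\]
Fix $\varepsilon$ small, and call the resulting function $U_i$. Then $\cL U_i\le(C\hat x_i-cM)U_i$.

Let $U=\sum_iU_i$. The term for which $\hat x_i$ is smallest gives the lower bound on $U$. Also $\hat x_iU_i\le CM^{1-s}r^{s-1+\eta}$ for each $i$. Hence
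\[
\cL U\le CM^{1-s}r^{s-1+\eta}-cMU.
\]
Since $s-1+\eta<s-\eta$, half of the last term absorbs the first when $r$ is large.
\end{proof}

\begin{lemma}\label{lem:critexist}
Suppose that $p\in(0,\infty)^d$, $|p|=s>1$, and $\Psi_j(p_j)<\lambda(A^\top p)_j$ for all $j$. Then coexistence holds and $\pi((\min_j\hat x_j)^{1-s})<\infty$.
\end{lemma}

\begin{proof}
For $u\le1/2$, the integrands in $\cN_j\psi^{-p_j}(u)$ and $\cN_ju^{-p_j}$ differ by at most $\1_{\{u+vu>1\}}$. So these two quantities differ by $O(u^{\alpha_j})$. Since $\rho_j>1$, the computation in \eqref{monomial} gives $\delta\in(0,1/2)$ such that
\[
\cL F^p\le-cMF^p\le-cM^{1-s}\qquad\text{on }\{M\le\delta\}.
\]
On $\{M>\delta\}$, \eqref{psibound} and \eqref{Fp} give $\cL F^p\le Cr^{s-p_*}$.

Take $U$ from Lemma~\ref{lem:U} with $\eta<p_*$, and let $V=F^p+\varepsilon U$. For small $\varepsilon$, the term $\varepsilon CM^{1-s}$ is absorbed by $\cL F^p$ on $\{M\le\delta\}$. On $\{M>\delta\}$, we have $r^{s-p_*}=o(MU)$ as $r\to\infty$. Thus, on $E^\circ$,
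\[
\cL V\le C-cMU\le C-c'(\min_j\hat x_j)^{1-s}.
\]
Both assertions follow from Lemmas~\ref{lem:dynkin} and~\ref{lem:KB}.
\end{proof}

\begin{lemma}\label{lem:critnone}
Suppose that $p\in(0,\infty)^d$, $|p|=s\ge1$, and $\Psi_j(p_j)\ge\lambda(A^\top p)_j$ for all $j$. Then no invariant probability $\pi$ on $E^\circ$ satisfies $\pi(M^{1-s})<\infty$.
\end{lemma}

\begin{proof}
Suppose that such a $\pi$ exists. Take $U$ from Lemma~\ref{lem:U} with $\eta<p_*$. Lemma~\ref{lem:dynkin} gives $\pi(MU)<\infty$. Let $f=x^{-p}$ and $H=\sum_jb_{j0}p_jx_j^{\rho_j}$. By \eqref{monomial} and \eqref{Fp},
\[
\cL f\ge fH>0,\qquad \pi(fM)<\infty.
\]

Put $\kappa=1+1/s$ and $\chi_n(t)=\int_0^t(1+u/n)^{-\kappa}\dd u$. This function is bounded and concave. A direct computation gives
\[
\cL\chi_n(f)=\chi_n'(f)\Bigl[\cL f-f\sum_jx_j\,\omega_j(f/n)\Bigr],
\]
where
\[
\omega_j(z)=\frac{b_{j1}p_j^2\kappa z}{1+z}
+b_{j2}\int_0^\infty\mu_j(\dd v)\int_{(1+v)^{-p_j}}^1
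\Bigl[\Bigl(\frac{1+z}{1+zu}\Bigr)^{\kappa}-1\Bigr]\dd u.
\]
The inner integrand lies between $0$ and $u^{-\kappa}-1$. As $p_j(\kappa-1)\le1$, the inner integral is at most $C(v\wedge v^2)$. Hence $\omega=\max_j\omega_j$ is bounded, and $\omega(0+)=0$ by dominated convergence.

Because $\omega$ is bounded and $\rho_j>1$, we have $\omega\sum_jx_j\le H/2+C\omega M$. Therefore
\[
\cL\bigl(\chi_n(\infty)-\chi_n(f)\bigr)\le C\omega(f/n)fM-\tfrac12\chi_n'(f)fH.
\]
Lemma~\ref{lem:dynkin} yields $\pi(\chi_n'(f)fH)\le2C\,\pi(\omega(f/n)fM)$. As $n\to\infty$, the right side tends to $0$, while the left side increases to $\pi(fH)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Each $\Psi_j$ is an increasing homeomorphism of $[0,\infty)$. For $p\ge0$ with $|p|=s$ we have $A^\top p\ne0$. So there is a unique $\ell(p)>0$ for which the vector $(\Psi_j^{-1}(\ell(p)(A^\top p)_j))_j$ has sum $s$. This defines a continuous map of the simplex into itself, and Brouwer's theorem gives a fixed point $p$. If $p_j=0$, then $p_i=0$ whenever $j\to i$. By irreducibility, all $p_j$ are positive. Thus \eqref{eigen} has a solution $(\Lambda(s),p)$.

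Fix any solution. If $\lambda\le\Lambda(s)$, Lemma~\ref{lem:critnone} applies. If $\lambda>\Lambda(s)$, Lemma~\ref{lem:critexist} applies to $tp$ for $t>1$ close to $1$. Since
\[
M^{1-s}\le\hat x_i^{\,1-s}\le(\min_j\hat x_j)^{1-ts},
\]
an invariant probability on $E^\circ$ with $\int x_i^{1-s}\dd\pi<\infty$ exists exactly when $\lambda>\Lambda(s)$. This property determines $\Lambda(s)$. The case $s=1$ is the coexistence criterion, and the case $s>1$ is the moment criterion.
\end{proof}

\appendix
\section{Well-posedness and comparison}

\begin{proposition}\label{prop:wp}
For each $x\in E^\circ$, equation \eqref{model} has a pathwise unique strong solution, which stays in $E^\circ$ for all time. It is strong Markov, and $P_t$ maps $C_b(E^\circ)$ into itself. If $x\le x'$ and $\lambda\le\lambda'$, the corresponding solutions with the same noises satisfy $X(t)\le X'(t)$ for all $t$, almost surely.
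\end{proposition}

\begin{proof}
The coefficients are smooth on $E^\circ$. Truncation gives a pathwise unique strong solution up to the exit time $\tau_n$ from $(1/n,n)^d$, as in \cite[Appendix~A]{JXXY}. That construction does not use $d=2$.

The function $f=V_0+\sum_i\psi(x_i)^{-1}$ has compact sublevel sets in $E^\circ$. The generator bounds in \eqref{V0} and \eqref{psibound} give $\cL f\le Cf$. Hence $\E_xf(X(t\wedge\tau_n))\le e^{Ct}f(x)$. It follows that $\Pp_x(\tau_n\le t)\to0$, locally uniformly in $x$. The solution is therefore global, and uniqueness gives the strong Markov property.

Take solutions $X,X'$ with $\lambda\le\lambda'$ and arbitrary initial states, and put $\Delta_i=X_i-X_i'$. Stop them at the first time $\tau$ at which either leaves $(1/n,n)^d$. The Brownian coefficients are Lipschitz on this set, so $\Delta_i$ has no local time at $0$. The jump rates are nondecreasing, so jumps do not change the sign of $\Delta_i$. Since $A\ge0$, the drift of $\Delta_i$ is at most $C_n\sum_j\Delta_j^+$ on $\{\Delta_i>0\}$. Tanaka's formula and Gronwall's inequality give
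\[
\E\sum_i\Delta_i^+(t\wedge\tau)\le e^{C_nt}\sum_i(x_i-x_i')^+,
\]
after enlarging $C_n$. For $x\le x'$ this proves comparison. For $\lambda=\lambda'$, it can be applied in both directions. Together with the locally uniform exit estimate, it shows that $X(t)$ is continuous in probability as a function of $x$. This proves the continuity of $P_tg$ for $g\in C_b(E^\circ)$.
\end{proof}

\end{document}
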